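\documentclass[aps,pra,10pt,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Optimal Phase Compensation of Quantum Error Correcting Codes of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unknown but constant phase shifts degrade the logical states prepared in quantum error correction experiments. Existing compensation methods have been analysed either for the 7-qubit code or for shifts that are already small. We give a protocol that removes shifts of arbitrary magnitude from a CSS code state of any size, provided that each of its $r$ $X$-type generators is affected by a bounded number of unknown angles. It determines all angles to accuracy $\eta$ from $O(\eta^{-2}\log r)$ non-adaptive shots, which is optimal. It runs in polynomial time and tolerates a constant level of local noise. Without noise, one feedback step brings the mean squared error per angle to $(1+o(1))/4N$ as soon as the number of shots satisfies $N\gg\log r$, and no measurement achieves a better constant. For the 7-qubit code this gives an asymptotic variance of $4/N$ per relative phase, against the previous best of $16/N$. We also show that iterative maximisation of the summed stabilisers has a false maximum already for the 17-qubit colour code.
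\end{abstract}

\maketitle

\section{Introduction}

An encoding circuit suffers both random and systematic errors. Among the systematic ones, phase shifts caused by light shifts, detunings or residual couplings are especially common. They repeat from shot to shot, so they can be undone once they are known. The difficulty is to learn them from the encoded state, where no single qubit shows a signal and every stabiliser responds to several shifts at once.

M\"uller \emph{et al.}~\cite{muller} introduced a phase optimisation method (PHOM) for this task, which was used in a trapped-ion realisation of the 7-qubit code~\cite{nigg}. PHOM scans one compensation angle at a time and maximises a stabiliser expectation value. Its convergence was supported analytically for two plaquettes, and numerically and experimentally for three. For larger codes the authors noted that the number of relative phases grows exponentially, and that locality of the error sources would have to be exploited.

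Mart\'inez-Garc\'ia \emph{et al.}~\cite{bayes} later reported that, on the 7-qubit code, PHOM estimates each relative phase with variance $224/N$ from $N$ shots. They reduced this to $16/N$ by adaptive Bayesian inference, the best figure we know of. For large systems, Orsucci \emph{et al.}~\cite{orsucci} recover the cosines of rotation angles from the syndromes of suitable graph states, and Pan \emph{et al.}~\cite{pan} resolve the signs of coherent over-rotations with logarithmically many Pauli settings. Di Bartolomeo \emph{et al.}~\cite{vcem} remove small errors by maximising the sum of the stabiliser generators. Gong and Hu~\cite{gong} treat general control errors during error correction and prove a convergence rate independent of the code distance. Their guarantee requires a start inside a convex region around the optimum; from outside it they reach a local optimum.

In this work we solve the phase compensation problem with no restriction on the size of the code or of the shifts. Suppose that each $X$-type generator is affected by a bounded number of unknown angles. We then find all angles in polynomial time from logarithmically many shots (Theorem~\ref{thm:global}), and one feedback step attains the quantum limit of precision, uniformly in the code size (Theorem~\ref{thm:limit}). Theorem~\ref{thm:lower} gives matching lower bounds for both. Without the boundedness assumption, polynomially many shots still reach the quantum limit (Theorem~\ref{thm:dense}).

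Several ingredients are known. Random rotations were used in Ref.~\cite{bayes} to isolate one cosine of a stabiliser signal, and our version of that step is a classical-shadow estimator~\cite{shadows}. Linear congruences appear in Ref.~\cite{orsucci} and in the computation of diagonal symmetries of codes~\cite{webster}. The feedback step is a displaced-null measurement, which Girotti \emph{et al.}~\cite{girotti} proved asymptotically optimal for pure states of fixed dimension (see also Ref.~\cite{pezze}). Our main contributions are a reconstruction that turns noisy and ambiguous local phases into one global correction without accumulating errors, and a local form of the displaced-null measurement whose error bounds do not grow with the code.

\subsection{Ideal Encoded States}

Let $C\subseteq\F_2^n$ be a linear code with basis $g_1,\dots,g_r$. The target state is
\begin{equation}
\ket{\psi_0}=2^{-r/2}\sum_{x\in C}\ket{x}.
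\end{equation}
Among the states supported on $C$, it is the only one fixed by all generators $S_a=X^{g_a}$, $a=1,\dots,r$. The logical state $\ket{0}_L$ of every CSS code has this form~\cite{css}. For a 2D colour code~\cite{bombin} the $S_a$ are the plaquette operators. A \emph{shot} is one preparation and readout of the register.

\subsection{Systematic Phase Shifts}

Let $P_1,\dots,P_m$ be known products of $Z$ operators, with $P_j\ket{x}=\chi_j(x)\ket{x}$. The phase-shifted state is
\begin{equation}
\ket{\psi_\theta}=U(\theta)\ket{\psi_0},\qquad U(\theta)=\exp\Big(i\sum_{j=1}^m\theta_jP_j\Big),
\end{equation}
where $\theta\in\mathbb{R}^m$ is unknown and arbitrary. The experimenter can apply $U(\alpha)$ for any chosen $\alpha$. The case $P_j=Z_j$ is that of Ref.~\cite{muller}, but the $P_j$ may have any weight. For example, a $Z$-rotation inside a CNOT encoder acts on the output as some $e^{i\theta_jP_j}$, and it can be compensated by a single-qubit rotation at the same location.

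The syndrome of $P_j$ is the vector in $\F_2^r$ that lists the generators anticommuting with it. An operator with zero syndrome acts trivially on $\ket{\psi_0}$, and two with equal syndromes act identically. We therefore take the syndromes to be nonzero and distinct, so that the $\chi_j$ are distinct nontrivial characters of $C$. We also assume that the syndromes span $\F_2^r$, as they do whenever all single-qubit shifts are included.

Let $J_a$ be the set of $j$ for which $P_j$ anticommutes with $S_a$, and suppose that
\begin{equation}
|J_a|\le w\quad\text{for all }a .
\end{equation}
Then $r\le m\le wr$. The number $w$ is independent of the code size for colour codes, surface codes and all other low-density parity-check CSS codes, under single-qubit shifts and $ZZ$ couplings on a graph of bounded degree.

The sign patterns $\sigma=(\chi_j(x))_{j\in J_a}$, $x\in C$, form a group $\Sigma_a$ under entrywise multiplication. Put $D=\max_a|\Sigma_a|\le2^{\min(w,r)}$, and write $\sigma\cdot\beta=\sum_{j\in J_a}\sigma_j\beta_j$ for $\sigma\in\Sigma_a$. The stabiliser expectation values are (Appendix~\ref{app:signals})
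\begin{equation}\label{eq:f}
f_a(\beta)=\bra{\psi_\beta}S_a\ket{\psi_\beta}=\frac{1}{|\Sigma_a|}\sum_{\sigma\in\Sigma_a}\cos(2\sigma\cdot\beta)\ \ge\ 1-2\sum_{j\in J_a}\beta_j^2 .
\end{equation}
Hence $\ket{\psi_\lambda}$ equals $\ket{\psi_0}$ up to a global phase exactly when $\lambda$ lies in
\begin{equation}
\Lambda=\{\lambda:\ \sigma\cdot\lambda\in\pi\Z\ \text{ for all $a$ and all }\sigma\in\Sigma_a\}\supseteq\pi\Z^m .
\end{equation}
The state determines $\theta$ only modulo $\Lambda$, and this is all that is needed to restore it. We measure errors by $d_s(\theta',\theta)=\min_{\lambda\in\Lambda}\|\theta'-\theta-\lambda\|_s$ for $s=2,\infty$. Compensating $\ket{\psi_\theta}$ with $U(-\theta')$ leaves an infidelity of at most $d_2(\theta',\theta)^2$ (Appendix~\ref{app:signals}).

\section{The Proposed Method}

We describe decoherence by the model
\begin{equation}\label{eq:noise}
\rho=U(\theta)\rho_0U(\theta)^\dagger,\qquad \rho_0=\sum_Ep_E\,E\ket{\psi_0}\bra{\psi_0}E^\dagger ,
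\end{equation}
where the Pauli errors $E$ have an unknown, arbitrarily correlated distribution. We say that $E$ \emph{touches} generator $a$ if it anticommutes with $S_a$ or with some $P_j$, $j\in J_a$. Let $q$ be an upper bound on the probability of touching any one given generator. This is a local error rate, so it can be small while the fidelity is exponentially small in $n$. Random readout flips act as $Z$ errors and are included. So is the white-noise model of Ref.~\cite{muller}. Non-Pauli noise is treated in Sec.~\ref{sec:global}.

To see the idea, consider a square plaquette of the 7-qubit code. Its signal contains four cosines, with phases $2(\theta_1\pm\theta_2\pm\theta_3\pm\theta_4)$ and an even number of minus signs. Each phase can be measured modulo $2\pi$. Their sum is $8\theta_1$, so they fix $\theta_1$ modulo $\pi/4$, and likewise the other three angles. The remaining ambiguity matters: adding $\pi/4$ to all four angles is invisible to this plaquette but spoils its neighbours. However, the ambiguity is discrete, and consistency between plaquettes is a system of linear equations modulo 4. After rounding, these equations are exact, so solving them does not spread statistical errors.

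The following lemma extends the first part of this argument to every code. It is the isolation argument used for Fourier-sparse functions in Ref.~\cite{gopalan}. Put $\ell=\lceil\log_2w\rceil$ and $L=2^\ell<2w$, and for each $j$ fix a generator $a(j)$ with $j\in J_{a(j)}$.

\begin{lemma}\label{lem:isolate}
For each $j$ there is a subgroup $K_j\subseteq\Sigma_{a(j)}$, of order dividing $L$, such that for every coset $K$ of $K_j$ and every $\beta$,
\begin{equation}\label{eq:invert}
\frac1{|K|}\sum_{\sigma\in K}\sigma_j\,(\sigma\cdot\beta)=\beta_j .
\end{equation}
In particular $\Lambda\subseteq(\pi/L)\Z^m$.
\end{lemma}

\begin{proof}
The maps $\sigma\mapsto\sigma_j\sigma_k$, $k\in J_{a(j)}\setminus\{j\}$, are at most $w-1$ nontrivial characters of $\Sigma_{a(j)}$. Each equals $-1$ on half of the group, so some element gives $-1$ for at least half of them. Select it and repeat with the remaining characters. After at most $\ell$ steps none remains. Let $K_j$ be generated by the selected elements. All the characters are nontrivial on $K_j$, so they sum to zero on each coset. This gives Eq.~\eqref{eq:invert}. Taking $\beta\in\Lambda$ gives the last claim.
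\end{proof}

We also need a local test for the syndrome of $P_j$. Let $R_j$ consist of $a(j)$ and, for each $k\in J_{a(j)}\setminus\{j\}$, one generator on which the syndromes of $P_j$ and $P_k$ differ. Then $|R_j|\le w$. Restricted to $R_j$, the syndrome of $P_j$ is nonzero and differs from that of every other $P_k$.

The \textbf{protocol} is as follows.
\begin{enumerate}
\item \textbf{Random readout.} In each shot draw independent uniform bits $b_1,\dots,b_m$, apply $U(\pi b/4)$ and measure all qubits in the $X$ basis. This gives a value $s_a=\pm1$ for every generator. For $P_j=Z_j$ it amounts to measuring each qubit in the $X$ or the $Y$ basis.

\item \textbf{Local phases.} For each $a$ and $\sigma\in\Sigma_a$, let $\hat z_{a\sigma}$ be the average of $s_a\prod_{j\in J_a}(-i\sigma_j)^{b_j}$ over the shots. Put $y_{a\sigma}=\arg\hat z_{a\sigma}$.

\item \textbf{Provisional angles.} Compute
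\begin{equation}
t_j=\frac1{2|K_j|}\sum_{\sigma\in K_j}\sigma_j\,y_{a(j)\sigma}.
\end{equation}

\item \textbf{Global matching.} Let $c_{a\sigma}$ be the integer nearest to $L(y_{a\sigma}-2\sigma\cdot t)/2\pi$. Find any $k\in\Z^m$ with
\begin{equation}\label{eq:cong}
\sigma\cdot k\equiv c_{a\sigma}\pmod L\qquad\text{for all $a$ and }\sigma\in\Sigma_a ,
\end{equation}
taking $k=0$ if there is none. The first estimate is $\hat\theta=t+\pi k/L$.

\item \textbf{Feedback.} Choose a small $\Delta>0$ and let $\one=(1,\dots,1)$. For each sign, spend $M/2$ further shots applying $U(-\hat\theta\pm\Delta\one)$ and measuring in the $X$ basis. Let $\hat p_j^\pm$ be the fraction of these shots whose syndrome agrees with that of $P_j$ on $R_j$. The final estimate is
\begin{equation}\label{eq:final}
\tilde\theta_j=\hat\theta_j+\frac{\hat p_j^+-\hat p_j^-}{4\Delta}.
\end{equation}
\end{enumerate}
As in PHOM, the only operations are compensation rotations and $X$-basis readout. The classical processing is polynomial in $m$, $D$ and the number of shots. In particular, Eq.~\eqref{eq:cong} can be solved by Gaussian elimination: since $L$ is a power of two, an entry with the fewest factors of two divides all others modulo $L$ and serves as a pivot.

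\section{Analysis and Properties of the Method}

\subsection{Comparison with coordinate ascent}

Reference~\cite{muller} explains the success of PHOM by relating it to coordinate ascent on the sum of all nontrivial $X$-type stabilisers. This sum equals $2^rF-1$, where $F$ is the fidelity. It is sinusoidal in each angle, and for two plaquettes it has only global maxima. The latter property fails for the next colour code after the 7-qubit one.

\begin{proposition}\label{prop:trap}
For the 17-qubit colour code with $P_j=Z_j$, there is a point $\beta^*$ with $F=1/2$ that is a nondegenerate local maximum of both $F$ and $\sum_af_a$. Exact coordinate ascent on either function, started close enough to $\beta^*$, stays close to $\beta^*$ modulo $\pi\Z^m$.
\end{proposition}

The proof is in Appendix~\ref{app:trap}. At $\beta^*$, two regions of the code have resolved the $\pi/4$ ambiguity in incompatible ways. Step 4 excludes such configurations.

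\subsection{Recovery of arbitrary phase shifts}
\label{sec:global}

For any input state let $z_{a\sigma}=\Ex\,\hat z_{a\sigma}$. In the model \eqref{eq:noise} we have (Appendix~\ref{app:signals})
\begin{equation}\label{eq:z}
z_{a\sigma}=\frac{v_{a\sigma}}{|\Sigma_a|}\,e^{2i\sigma\cdot\theta}\qquad\text{with real }v_{a\sigma}\ge1-2q .
\end{equation}
For white noise of weight $p$, $v_{a\sigma}=1-p$. Thus the noise reduces the contrast but leaves the phase unchanged. The next theorem also allows a systematic phase error $\mu$. Define
\begin{equation}
\epsilon_*=\frac{\pi}{L(w+1)}\le\frac\pi2 .
\end{equation}

\begin{theorem}\label{thm:global}
Suppose that, for all $a$ and $\sigma\in\Sigma_a$, $|z_{a\sigma}|\ge v/D>0$ and $\arg z_{a\sigma}$ is within $\mu$ of $2\sigma\cdot\theta$ modulo $2\pi$. Let $\eta>0$ satisfy $2\eta+\mu\le\epsilon_*$. If steps 1--4 use
\begin{equation}\label{eq:N}
N\ge\frac{2D^2}{v^2\sin^2(2\eta)}\,\ln\frac{2rD}{\delta}
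\end{equation}
shots, then $d_\infty(\hat\theta,\theta)\le\eta+\mu/2$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
For $0<\epsilon\le\pi/2$, the wedge $\{u:|\arg(u/z_{a\sigma})|<\epsilon\}$ is the intersection of two half-planes whose edges lie at distance $|z_{a\sigma}|\sin\epsilon$ from $z_{a\sigma}$. The terms averaged in step 2 have modulus one. Hoeffding's inequality~\cite{hoeffding}, applied normal to each edge, gives
\begin{equation}\label{eq:tail}
\Pr\big[\,|\arg(\hat z_{a\sigma}/z_{a\sigma})|\ge\epsilon\,\big]\le2\exp\Big(-\frac{Nv^2\sin^2\epsilon}{2D^2}\Big),
\end{equation}
where $\hat z_{a\sigma}=0$ counts as a failure. Write
\begin{equation}
y_{a\sigma}=2\sigma\cdot\theta+e_{a\sigma}+2\pi n_{a\sigma},\qquad |e_{a\sigma}|\le\pi,\quad n_{a\sigma}\in\Z .
\end{equation}
By a union bound over at most $rD$ pairs, with probability at least $1-\delta$ all $|e_{a\sigma}|$ are smaller than $2\eta+\mu\le\epsilon_*$.

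The rest is deterministic. By Eq.~\eqref{eq:invert}, $t=\theta+\xi-\pi k^*/L$, where
\begin{equation}\label{eq:xi}
\xi_j=\frac1{2|K_j|}\sum_{\sigma\in K_j}\sigma_je_{a(j)\sigma},\qquad
k^*_j=-\frac{L}{|K_j|}\sum_{\sigma\in K_j}\sigma_jn_{a(j)\sigma}\in\Z .
\end{equation}
It follows that
\begin{equation}
\frac{L}{2\pi}(y_{a\sigma}-2\sigma\cdot t)=\sigma\cdot k^*+Ln_{a\sigma}+\frac L{2\pi}(e_{a\sigma}-2\sigma\cdot\xi).
\end{equation}
Since $|\xi_j|<\epsilon_*/2$, the last term has modulus below $L(w+1)\epsilon_*/2\pi=1/2$. Rounding removes it, so $k^*$ solves Eq.~\eqref{eq:cong}. For any solution $k$, the vector $\lambda=\pi(k-k^*)/L$ lies in $\Lambda$. Therefore
\begin{equation}\label{eq:decomp}
\hat\theta=\theta+\xi+\lambda,\qquad\lambda\in\Lambda,
\end{equation}
and $\|\xi\|_\infty\le\eta+\mu/2$.
\end{proof}

For Pauli noise with $q<1/2$, or white noise with $p<1$, the theorem applies with $\mu=0$. For fixed $w$ and contrast $v$, the cost is $O(\eta^{-2}\log(r/\delta))$ shots. After compensation \emph{every} generator satisfies
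\begin{equation}\label{eq:after}
\langle S_a\rangle\ge1-2q-2w\eta^2 .
\end{equation}

Weak noise of any other kind is also tolerated. Suppose that, for each $a$, the actual state and a model state of contrast $v$ differ by at most $\nu<v/D$ in trace norm on the qubits where $S_a$ and the $P_j$, $j\in J_a$, act. By Eq.~\eqref{eq:zQ}, each $z_{a\sigma}$ moves by at most $\nu$. The theorem then applies with contrast $v-D\nu$ and $\mu=\arcsin(D\nu/v)$, as long as $\mu<\epsilon_*$. The admissible $\nu$ does not depend on the code size.

\subsection{Precision on average}

The feedback step removes the dependence on $w$ from the leading term of the error.

\begin{theorem}\label{thm:limit}
In the model \eqref{eq:noise}, suppose that all errors $E$ are of $Z$ type or that $\Lambda\subseteq(\pi/4)\Z^m$. Put
\begin{equation}
\gamma=N^{-1/3}+\frac{\ln(2r)}{N}+\sqrt q .
\end{equation}
There are constants $A,c,\gamma_0>0$, depending only on $w$, with the following property. If $\gamma\le\gamma_0$, run steps 1--4 with $N_1=\lceil A\gamma N\rceil$ shots, and step 5 with $M=N-N_1$ and $\Delta=\sqrt\gamma$. Then, for every $\theta$,
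\begin{equation}\label{eq:limit}
\frac1m\,\Ex\,d_2(\tilde\theta,\theta)^2\le\frac{1+c\gamma}{4N}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:feedback}. The first alternative covers dephasing and readout flips. It also covers white noise, which in these measurements has the same statistics as a uniformly random $Z$-type error. By Lemma~\ref{lem:isolate}, the second alternative holds whenever $w\le4$.

For $q=0$ and $N\gg\log r$, the right-hand side is $(1+o(1))/4N$. This is the error of an ideal Ramsey experiment that spends all $N$ shots on a single angle, although here $m$ may be much larger than $N$. The mean infidelity after compensation is at most $(1+o(1))m/4N$.

Both results are optimal for every code with bounded $w$.

\begin{theorem}\label{thm:lower}
Let $\theta'$ be computed from an arbitrary joint measurement on $N$ copies of $\ket{\psi_\theta}$.

(a) Let $\eta\le1/(3L)$ and $\delta\le1/2$. If, for every $\theta$, $d_\infty(\theta',\theta)\le\eta$ with probability at least $1-\delta$, then
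\begin{equation}
N\ge\frac1{18\eta^2}\ln\frac r{8\delta}.
\end{equation}

(b) Every such estimate satisfies
\begin{equation}
\sup_\theta\frac1m\,\Ex\,d_2(\theta',\theta)^2\ge\frac1{4N+16L^2}.
\end{equation}
\end{theorem}

The proof, in Appendix~\ref{app:lower}, combines Lemma~\ref{lem:isolate} with standard estimation bounds.

\subsection{The 7-qubit code}

For the 7-qubit code, $r=3$ and $w=4$. The seven operators $Z_j$ have the seven nonzero syndromes, so they generate every possible set of relative phases. The phase of a nonzero codeword $x$ relative to $\ket{0000000}$ is $\phi_x=-2\sum_{j:x_j=1}\theta_j$, a sum of four terms. Elements of $\Lambda$ change it by multiples of $2\pi$.

Here each $R_j$ contains all three generators. The events counted in step 5 are therefore mutually exclusive, and given $\hat\theta$ the estimates $\tilde\theta_j$ have nonpositive covariances. Appendix~\ref{app:feedback} bounds each variance by $(1+O(\gamma))/4N$ and each squared bias by $O(\gamma/N)$ on average. With phase errors taken modulo $2\pi$, this gives
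\begin{equation}
\Ex(\tilde\phi_x-\phi_x)^2\le\frac4N\Big[1+O\big(N^{-1/3}+\sqrt q\big)\Big].
\end{equation}
For the noiseless state and large $N$, the protocol thus needs 4 times fewer shots than the Bayesian method and 56 times fewer than PHOM, by the figures of Ref.~\cite{bayes}. The quantum Fisher matrix for $\theta$ is four times the identity and $\|\nabla\phi_x\|_2^2=16$, so $4/N$ is the quantum Cram\'er--Rao bound for $\phi_x$.

\subsection{Scalability properties}

The number of distinct settings can also be kept constant. The proofs use only that, in each shot, the bits $b_j$ within each $J_a$ are independent and uniform. Following Ref.~\cite{gong}, colour the indices $j$ so that no $J_a$ repeats a colour, and draw one bit per colour. If each $j$ lies in at most $w'$ sets $J_a$, greedy colouring needs at most $ww'$ colours. The whole protocol then uses at most $2^{ww'}+2$ settings.

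In the most general model of Ref.~\cite{muller}, all $m=2^r-1$ relative phases are independent. Then $w,D\le m+1$, so Theorem~\ref{thm:global} remains polynomial in the number of unknowns. Theorem~\ref{thm:lower}(b) shows that a cost proportional to this number is unavoidable at high precision.

For dense codes with few unknowns, $D$ can be exponential in $m$. Allowing some qubits to be read out in the $Z$ basis removes this factor from the number of shots.

\begin{theorem}\label{thm:dense}
There is a universal polynomial $\mathcal P$ such that the following holds for every code $C$ and every list $P_1,\dots,P_m$ as above, with no bound on $w$. If $0<\zeta<1$ and $N\ge\mathcal P(m/\zeta)$, then compensation rotations and single-qubit Pauli measurements on $N$ copies of $\ket{\psi_\theta}$ give an estimate with $\Ex\,d_2(\tilde\theta,\theta)^2\le(1+\zeta)m/4N$ for every $\theta$.
\end{theorem}

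The proof is in Appendix~\ref{app:dense}. This theorem concerns the number of shots only. Its classical processing is an exhaustive search, and the degree of $\mathcal P$ is large.

\section{Conclusions and Outlook}

Systematic phase shifts of any magnitude can be removed from a sparse CSS code state without an iterative search. Local measurements fix each angle up to a discrete ambiguity, and one linear system resolves all ambiguities together. The number of shots is logarithmic in the code size, and one feedback step reaches the quantum limit for all angles at once.

The results are analytical, and we have not simulated the protocol. The constants in Eq.~\eqref{eq:N} and in the correction term of Eq.~\eqref{eq:limit} grow exponentially with $w$, so the value of $N$ at which the gain over Ref.~\cite{bayes} sets in remains to be determined. Other open questions are the optimal constant under strong noise, efficient processing for dense codes, and the extension to non-commuting coherent errors.

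\appendix

\section{Phase dependences of the measured signals}
\label{app:signals}

By the definition of $J_a$,
\begin{equation}\label{eq:conj}
U(\beta)^\dagger S_aU(\beta)=S_a\exp\Big(2i\sum_{j\in J_a}\beta_jP_j\Big).
\end{equation}
In the state $\ket{\psi_0}$ the signs $(P_j)_{j\in J_a}$ are uniform on $\Sigma_a$. Taking the expectation value, which is real, gives the equality in Eq.~\eqref{eq:f}. The inequality follows from $\cos u\ge1-u^2/2$ and the orthonormality of the $\chi_j$. It is an equality up to fourth-order terms. In the same way,
\begin{equation}
|\langle\psi_0|\psi_\beta\rangle|^2=\Ex_{x,x'\in C}\cos\Big(\sum_j\beta_j[\chi_j(x)-\chi_j(x')]\Big)\ge1-\|\beta\|_2^2,
\end{equation}
which bounds the infidelity by $d_2^2$.

By Eq.~\eqref{eq:conj}, the mean of $s_a$ in step 1, given $b$, is $\Tr[\rho S_a\prod_{j\in J_a}(iP_j)^{b_j}]$. Multiplying by $\prod_j(-i\sigma_j)^{b_j}$ and averaging over $b$ gives, for any state $\rho$,
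\begin{equation}\label{eq:zQ}
z_{a\sigma}=\Tr[\rho\,S_aQ_{a\sigma}],\qquad Q_{a\sigma}=\prod_{j\in J_a}\frac{1+\sigma_jP_j}2 .
\end{equation}
In the model \eqref{eq:noise} this equals $e^{2i\sigma\cdot\theta}\Tr[\rho_0S_aQ_{a\sigma}]$. Each $E\ket{\psi_0}$ is an eigenvector of $S_a$ with amplitudes of equal modulus on a coset of $C$. It therefore contributes $0$ or $\pm1/|\Sigma_a|$ to the last trace, and it contributes $+1/|\Sigma_a|$ if $E$ does not touch $a$. This proves Eq.~\eqref{eq:z}. The maximally mixed state contributes zero, which gives the white-noise value.

Finally, an error that does not touch $a$ commutes with the operator \eqref{eq:conj}. After compensation we thus have $\langle S_a\rangle\ge f_a(\theta-\hat\theta)-2q$, and Eq.~\eqref{eq:f} gives Eq.~\eqref{eq:after}.

\section{A false maximum for the 17-qubit code}
\label{app:trap}

The code has seven square plaquettes,
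\begin{gather*}
\{1,2,3,4\},\quad\{1,3,5,6\},\quad\{5,6,9,10\},\quad\{9,10,13,14\},\\
\{7,8,11,12\},\quad\{11,12,15,16\},\quad\{8,12,16,17\},
\end{gather*}
and the octagon $\{3,4,6,7,10,11,14,15\}$. Every qubit lies in a square. Let $V=\{7,8,11,12,15,16,17\}$ and $W=\prod_{j\in V}Z_j$. The operator $W$ anticommutes with the octagon only. Put $\beta^*_j=\pi/4$ on $V$ and $\beta^*_j=0$ elsewhere.

Up to a global phase, $U(\beta^*)$ multiplies $\ket x$ by $(-i)^{|x_V|}$, where $|x_V|$ is the weight of $x$ on $V$. Sums of squares have weight 0 or 4 on $V$. The octagon plus the last square covers all of $V$, so the remaining codewords have weight 7 or 3 there. Hence
\begin{equation}
\ket{\psi_{\beta^*}}\propto\tfrac1{\sqrt2}(1-iW)\ket{\psi_0}=e^{-i\pi W/4}\ket{\psi_0}.
\end{equation}

Let $\langle\cdot\rangle_0$ denote expectation in $\ket{\psi_0}$. A product of $Z$ operators has expectation 1 if its syndrome is zero, and 0 otherwise. Thus $\langle U(u)\rangle_0=1-\|u\|_2^2/2+O(\|u\|^3)$. No $Z_j$ has the syndrome of $W$, so $\langle WU(u)\rangle_0$ is a real quadratic form in $u$ up to $O(\|u\|^3)$. Therefore
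\begin{equation}
F(\beta^*+u)=\tfrac12\big|\langle U(u)\rangle_0-i\langle WU(u)\rangle_0\big|^2=\tfrac12\big(1-\|u\|_2^2\big)+O(\|u\|^3).
\end{equation}

For a square, $f_a(\beta^*+u)=f_a(u)=1-2\sum_{j\in J_a}u_j^2+O(\|u\|^4)$. For the octagon, $f_a(\beta^*+u)=\langle-iW\exp(2i\sum_{j\in J_a}u_jZ_j)\rangle_0$. A product of zero or two of its $Z_j$ commutes with the octagon, and a single $Z_j$ anticommutes with a square. None of these has the syndrome of $W$, so this term is $O(\|u\|^3)$. Both functions thus have zero gradient and a negative definite Hessian at $\beta^*$.

For the last claim, take a small ball around $\beta^*$ on which the function is strictly concave. Start inside it, at a value above the maximum on its boundary. The section along any coordinate then has a local maximum inside the ball, with no smaller value. The section is a sinusoid of period $\pi$, so this is its unique global maximum modulo $\pi$. By induction the iterates never leave the ball. \qed

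\section{Error of the feedback step}
\label{app:feedback}

We first condition on a first estimate of the form \eqref{eq:decomp}, and then average over it.

\emph{Removing $\lambda$.} In step 5 the measured state is $\rho_0'=U(-\lambda)\rho_0U(\lambda)$, rotated by $U(\pm\Delta\one-\xi)$. The state $\rho_0'$ is obtained from $\rho_0$ by replacing each $E$ with $E'=E\exp(2i\sum_k\lambda_kP_k)$, where the sum runs over the $P_k$ that anticommute with $E$. Under either hypothesis of Theorem~\ref{thm:limit}, $E'$ is a Pauli operator up to a phase. If $E$ does not touch $a$, the sum contains no $k\in J_a$, so $E'$ does not touch $a$ either. Hence $\rho_0'$ has the form \eqref{eq:noise} with the same $q$.

\emph{Local expansion.} Fix $j$. Let $T=\bigcup_{a\in R_j}J_a$, so that $|T|\le\kappa:=\min(w^2,m)$, and put $H(\beta)=\sum_{k\in T}\beta_kP_k$. Below, $\|\beta\|=\max_{k\in T}|\beta_k|$. Let $\Pi$ project onto the syndrome of $P_j$ on $R_j$. The $P_k$ with $k\notin T$ commute with $\Pi$, so the event counted in step 5 has probability
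\begin{equation}
p(\beta)=\Tr\big[\rho_0'\,e^{-iH(\beta)}\Pi e^{iH(\beta)}\big]
\end{equation}
at $\beta=\pm\Delta\one-\xi$.

This function has two properties, for any mixture of Pauli-corrupted code states in place of $\rho'_0$. It is even, because the state, $\Pi$ and $H$ are real matrices. Its derivative of order $s\ge1$ along $u_1,\dots,u_s$ is at most $\frac12\prod_{l}(2\kappa\|u_l\|)$ in modulus, because each derivative takes a commutator with $H(u_l)$ and $\Pi-\frac12$ has norm $\frac12$.

Let $p^0$ be this function for $\ket{\psi_0}$. The choice of $R_j$ gives $\Pi\ket{\psi_0}=0$ and $\Pi P_k\ket{\psi_0}=\delta_{jk}P_j\ket{\psi_0}$. Together with evenness, this shows that the third-order Taylor polynomial of $p^0$ is $\beta_j^2$. Errors that touch no generator in $R_j$ commute with $\Pi$ and $H$. Thus $p=p^0+q'(p^1-p^0)$, where $q'\le wq$ and $p^1$ belongs to the mixture of the remaining errors. Write $p(\beta)=\beta_j^2+\omega(\beta)$. For $\|\beta\|\le B$, Taylor's theorem gives
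\begin{equation}
|\omega(\beta)|\le wq+\tfrac13\kappa^4B^4,\qquad
|\partial_u\omega(\beta)|\le\big(4wq\kappa^2B+\tfrac43\kappa^4B^3\big)\|u\| .
\end{equation}

\emph{Bias and variance.} Put $\eta_j=\max_{k\in T}|\xi_k|$ and $B=\Delta+\eta_j$. By evenness, $\hat p_j^\pm$ has mean $p^\pm=p(\Delta\one\mp\xi)$. The term $\beta_j^2$ contributes exactly $-\xi_j$ to the correction in Eq.~\eqref{eq:final}. So $\tilde\theta_j-\theta_j-\lambda_j$ has mean $[\omega(\Delta\one-\xi)-\omega(\Delta\one+\xi)]/4\Delta$ and variance at most $(p^++p^-)/(8M\Delta^2)$. Therefore
\begin{align}
|\mathrm{bias}_j|&\le\frac{\eta_j}{\Delta}\Big(2wq\kappa^2B+\tfrac23\kappa^4B^3\Big),\label{eq:bias}\\
\mathrm{Var}_j&\le\frac1{4M}\Big(1+\frac{\eta_j^2+wq+\kappa^4B^4/3}{\Delta^2}\Big).\label{eq:var}
\end{align}

\emph{Averaging.} From here on, implied constants depend only on $w$. Take $A=2\pi^24^w/\epsilon_*^2$, and $\gamma_0$ so small that $q\le1/4$ and $N_1\le N/2$. Then $v\ge1/2$ and $\mu=0$. Since $\sin\epsilon\ge2\epsilon/\pi$, Eq.~\eqref{eq:tail} gives
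\begin{equation}\label{eq:subg}
\Pr[\,|e_{a\sigma}|\ge\epsilon\,]\le2\exp(-\gamma N\epsilon^2/\epsilon_*^2)\qquad(0<\epsilon\le\epsilon_*).
\end{equation}
Let $G$ be the event that all $|e_{a\sigma}|<\epsilon_*$. On $G$, Eq.~\eqref{eq:decomp} holds. Its complement has probability at most $2rDe^{-\gamma N}\le De^{-N^{2/3}}$. Since always $d_2^2\le m\pi^2/4$, the complement contributes $O(\gamma/N)$ to the left-hand side of Eq.~\eqref{eq:limit}.

By Eq.~\eqref{eq:xi}, $2\eta_j$ is bounded by the maximum of at most $\kappa L$ of the $|e_{a\sigma}|$. Integrating Eq.~\eqref{eq:subg} gives $\Ex[1_G\eta_j^s]=O((\gamma N)^{-s/2})$ for $1\le s\le12$. The definition of $\gamma$ implies $(\gamma N)^{-1}\le\gamma^2$ and $q\le\gamma^2$, and $\Delta^2=\gamma$. In particular $\Ex[1_GB^s]=O(\Delta^s)$. Equations \eqref{eq:bias} and \eqref{eq:var}, with the Cauchy--Schwarz inequality, now give
\begin{equation}
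\Ex[1_G\,\mathrm{bias}_j^2]=O\Big(\frac{q^2+\Delta^4}{\gamma N}\Big)=O\Big(\frac\gamma N\Big),\qquad
\Ex[1_G\mathrm{Var}_j]\le\frac{1+O(\gamma)}{4M}.
\end{equation}
Finally $M=N(1-O(\gamma))$, also if one shot is discarded to make $M$ even. Summing over $j$ and using $d_2(\tilde\theta,\theta)\le\|\tilde\theta-\theta-\lambda\|_2$ proves Theorem~\ref{thm:limit}. \qed

\section{Lower bounds}
\label{app:lower}

(a) Choose $r$ of the $P_j$ with independent syndromes. Draw their angles independently and uniformly from $\{0,3\eta\}$, and set the others to zero. Since $\Lambda\subseteq(\pi/L)\Z^m$ and $3\eta\le1/L$, distinct choices are at $d_\infty$-distance at least $3\eta$. A successful estimate therefore identifies the choice.

The $r$ chosen characters map $C$ bijectively onto $\{\pm1\}^r$. In these coordinates the state is $\bigotimes_je^{i\theta_jZ}\ket+$. On $N$ copies of one factor, the two alternatives have overlap $h=\cos^N(3\eta)$. By Helstrom's bound~\cite{helstrom} they are confused with probability at least $(1-\sqrt{1-h^2})/2\ge h^2/4$. The optimal guessing probability is multiplicative for independent ensembles~\cite{krs}, so
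\begin{equation}
e^{-2\delta}\le1-\delta\le(1-h^2/4)^r\le e^{-rh^2/4}.
\end{equation}
Thus $h^2\le8\delta/r$. Since $\cos u\ge e^{-u^2}$ on $[0,1]$, we also have $h^2\ge e^{-18N\eta^2}$. This proves (a).

(b) Draw the $\theta_j$ independently with density proportional to $\cos^2(2L\theta_j)$ on $|\theta_j|\le\pi/(4L)$. This density vanishes at the endpoints and has Fisher information $I_0=16L^2$. The map $\Phi(u)=\arcsin(\sin2Lu)/2L$ is 1-Lipschitz, has period $\pi/L$, and is the identity on that interval. By Lemma~\ref{lem:isolate},
\begin{equation}
d_2(\theta',\theta)^2\ge\sum_j\big(\Phi(\theta_j')-\theta_j\big)^2 .
\end{equation}
Fix all angles except $\theta_j$. The Fisher information of any measurement is at most the quantum Fisher information~\cite{bc}, which is $I=4N\operatorname{Var}(P_j)=4N$. The van Trees inequality~\cite{vantrees} bounds the prior-averaged squared error of any estimator from below by $1/(I+I_0)$. Applying it to each $\Phi(\theta'_j)$ proves (b). \qed

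\section{Codes with generators of unbounded weight}
\label{app:dense}

Take $w=m$. We first show that nearly maximal stabiliser values force nearly correct angles. The last step of the proof is the self-correction argument for low-degree polynomials~\cite{akklr}.

\begin{lemma}\label{lem:rigid}
If $0<\eta\le L^{-2}$ and $f_a(\beta)\ge1-\eta^2/2$ for all $a$, then $d_\infty(\beta,0)\le\eta$.
\end{lemma}

\begin{proof}
Let $e_{a\sigma}\in(-\pi,\pi]$ equal $2\sigma\cdot\beta$ modulo $2\pi$. Since $1-\cos e\ge2e^2/\pi^2$, its root mean square over $\Sigma_a$ is at most $2\eta$. For each $j$, some coset of $K_j$ therefore has mean $|e_{a(j)\sigma}|$ at most $2\eta$. Equation~\eqref{eq:invert} on these cosets gives $\beta=\xi+\pi k/L$ with $k\in\Z^m$ and $\|\xi\|_\infty\le\eta$.

Fix $a$, and call $\sigma\in\Sigma_a$ bad if $L$ does not divide $\sigma\cdot k$. Modulo $2\pi$, the number $2\pi\sigma\cdot k/L$ equals $e_{a\sigma}-2\sigma\cdot\xi$, whose root mean square is at most $2\eta+2\sqrt w\eta\le4\sqrt w\eta$. The fraction of bad $\sigma$ is thus at most $16w\eta^2(L/2\pi)^2<1/L$.

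Now take any $\sigma$ and independent uniform $\tau^1,\dots,\tau^\ell\in\Sigma_a$. Write $\tau^I=\prod_{l\in I}\tau^l$. Then
\begin{equation}
\sum_{I\subseteq\{1,\dots,\ell\}}(-1)^{|I|}(\sigma\tau^I)\cdot k=\sum_{j\in J_a}k_j\sigma_j\prod_{l=1}^\ell(1-\tau_j^l)\in L\Z .
\end{equation}
Each of the $L-1$ points $\sigma\tau^I$ with $I\neq\emptyset$ is uniform, so for some choice of the $\tau^l$ none is bad. Then $\sigma$ is not bad either. Hence $\pi k/L\in\Lambda$.
\end{proof}

We now replace steps 1--4 by a measurement of the type used to learn phase states~\cite{phase}. Choose the basis of $C$ in systematic form, so that each $g_a$ has a pivot qubit lying in no other basis vector. This changes neither $\Lambda$ nor our assumptions on the syndromes.

For a given $a$, measure the other $r-1$ pivots in the $Z$ basis. This leaves a state proportional to $\ket x+e^{-2i\sigma\cdot\theta}\ket{x+g_a}$. Here $x$ is a known, uniformly random codeword that vanishes on the pivot of $g_a$, and $\sigma=(\chi_j(x))_{j\in J_a}$. Measure that pivot in the $X$ or $Y$ basis with equal probability, and the other qubits of $g_a$ in the $X$ basis. If $s$ is the product of these outcomes, put $u=2s$ or $u=2is$, respectively. Given $x$, the mean of $u$ is $e^{-2i\sigma\cdot\theta}$. Replacing $x$ by $x+g_a$ only reverses the sign of $\sigma$. Thus, for every trial vector $\vartheta$, the variable $\operatorname{Re}(ue^{2i\sigma\cdot\vartheta})\in[-2,2]$ has mean $f_a(\vartheta-\theta)$.

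Take a grid of spacing at most $\eta/(2\sqrt m)$ in $[0,\pi]^m$. By Hoeffding's inequality, $O(\eta^{-4}[m\ln(m/\eta)+\ln(r/\delta)])$ shots per generator estimate all $f_a(\vartheta-\theta)$ on the grid to within $\eta^2/8$, except with probability $\delta$. By Eq.~\eqref{eq:f}, some grid point has all $f_a\ge1-\eta^2/8$. The point $\hat\theta$ that maximises the smallest estimate therefore has all $f_a\ge1-3\eta^2/8$. Lemma~\ref{lem:rigid} gives $d_\infty(\hat\theta,\theta)\le\eta$.

Choose $\eta=N^{-1/5}$ and $\delta=N^{-2}$, with $N\ge L^{10}$. Since $r\le m$, this stage uses $N_1=O(m^2N^{4/5}\ln(mN))$ shots. Run step 5 on the rest with $\Delta=N^{-1/6}$. Equations \eqref{eq:bias} and \eqref{eq:var} hold with $q=0$, $\kappa\le m$ and $B\le2\Delta$. Once $N_1\le N/2$, they give
\begin{equation}
\frac1m\,\Ex\,d_2(\tilde\theta,\theta)^2\le\frac1{4N}\Big[1+O\big(m^8N^{-1/15}+N_1/N\big)\Big]
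\end{equation}
with a universal constant. This proves Theorem~\ref{thm:dense}. \qed

\end{document}
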